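\documentclass[pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Optimal Population of a Quasicontinuum Edge: a Lorentzian Law for Every
Spectrum and Every Driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An approximate quantum algorithm can be regarded as a transfer of population to
the edge of a band of levels. For a uniform band the width of the resulting
distribution follows the time-energy uncertainty principle. We determine, up to
absolute constants, which populations can be reached in a given time for every
band. Take any known list of energies, assigned to the basis states in an
unknown order, and any algorithm that evolves forward under this Hamiltonian
for a total time $T$, with an arbitrary driver and arbitrary ancillas. We prove
that its output distribution is at most $131$ times a mixture of normalized
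Lorentzians of full width $1/T$. Conversely, one isolated level coupled to the
band by an explicit pulse yields at least $1/17$ of any such mixture. A
self-tuning version needs only the center of the Lorentzian and a bound on the
bandwidth, and loses a constant factor. The law gives the exact order of the
delay caused by strongly coupled spoiler states. It also shows that without
time reversal the Grover speedup disappears for a dense strip of solutions,
even when every energy is known exactly.
\end{abstract}
\maketitle

\section{The context of the problem}

The decay of one level into a band is among the oldest problems of quantum
dynamics \cite{Fano,Bixon}. Mandilara, Fedotov and Akulin \cite{MFA} proposed
to treat approximate optimization as a process of this kind. The band is the
spectrum of a cost Hamiltonian, and the goal is to populate a narrow strip at
its lower edge. They solved the abrupt switch-on for a uniform band and studied
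a parabolic sweep numerically. They concluded that the number of populated
levels times the duration is of the order of the Heisenberg time, that is, of
the density of states $g$. Strongly coupled levels away from the edge, which
they call spoilers, were treated through examples and an approximate ensemble
average, and a retuning procedure was suggested without a bound on its cost.
Three questions remain. What is the best result for a given band? Can a
different driver improve it? What is the price of not knowing the spoilers?

Partial answers come from the theory of analog search \cite{FG}. Farhi,
Goldstone, Gutmann and Nagaj \cite{FGGN} showed that no driver beats the
square-root time when the cost function is scrambled, but their bound does not
follow the shape of the spectrum. For a known scrambled spectrum, Hen
\cite{Hen} suggested that a driver treating all basis states alike should be
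optimal. Rank-one drivers have since been analyzed for an isolated extreme
level \cite{CNR,Villanueva,Braida} and for a resonance in the tail of an Ising
spectrum \cite{Plyashechnik}. They have to be tuned to a shift that depends on
the whole spectrum and is NP-hard to compute \cite{Braida}. Transfer within a
narrow impurity band was studied by Smelyanskiy \textit{et al.}
\cite{Smelyanskiy}. Optimal ground-state preparation is understood in the worst
case over spectra with a given gap and overlap, when the evolution can also be
run backward \cite{LinTong,JSWW}.

In a level-band system the cost Hamiltonian acts only forward in time. Tang and
Wright \cite{TW} proved that such a restriction can destroy quadratic speedups,
and further separations have followed \cite{ELZ,Allen,WCC}. The result closest
to ours is that of Allen, Caro, Chen, Gur and Lowe \cite{Allen}. They show that
forward search for $\Theta(1)$ marked items among $N$ takes $\Omega(N\Delta)$
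queries if the marked phases are uncertain by $\Delta$. Their proof rests on the
energies being independent random variables, unknown to the algorithm.

Here we fix the spectrum, disclose it to the algorithm, and find matching upper
and lower bounds for each spectrum, each set of target levels and each
duration. To our knowledge no such characterization was available.

We first define the model and solve the level-band problem with arbitrary
controls, which is elementary. The next two sections are the main part of the
paper and extend the bound to every driver. We then remove the need to know the
spoilers, apply the result to a band edge, and work out an example with three
regimes. We end with a summary and a discussion of the limits of the result.

\section{The model}
\label{Model}

We set $\hbar=1$. The band Hamiltonian $H$ has $N$ levels $E_n$, some of which
may coincide. An isolated level $|0\rangle$ is coupled to a unit vector $v$ of
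the band, so that
\begin{align}
i\dot\psi_0&=E_0(t)\psi_0+V(t)\sum_n v_n^*\psi_n,\nonumber\\
i\dot\psi_n&=E_n\psi_n+V(t)v_n\psi_0,\label{LB}
\end{align}
with $\psi_0(0)=1$. The controls $E_0(t)$ and $V(t)$ are arbitrary bounded real
functions. The weights $w_n=|v_n|^2$ are arbitrary too, so any collection of
spoilers is allowed. The output distribution is $p_n=|\psi_n(T)|^2$.

To compare Eq.~(\ref{LB}) with other algorithms we use the scrambled setting of
Ref.~\cite{FGGN}. The list of energies is known, but level $n$ sits at the
address $\sigma(n)$, where $\sigma$ is an unknown, uniformly random permutation.
The computer evolves under
\[
D(t)+s(t)\sum_nE_n\Pi_{\sigma(n)},\qquad s(t)\ge0.
\]
Here $\Pi_j$ projects on the address $j$, possibly under the control of an
ancilla. The driver $D(t)$ and the initial state may depend on the list but not
on $\sigma$. The driver has any strength, acts on any number of ancillas, and
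may contain instantaneous gates. Intermediate measurements are deferred in the
usual way. The duration is $T=\int s\,dt$, summed over the registers if several
are used.

We pass to the interaction picture of the driver and use $\int s\,dt$ as the
time. The equation of motion becomes
\begin{equation}
i\dot\psi_\sigma=\sum_nE_n\Pi_{\sigma(n)}(t)\,\psi_\sigma,\label{Alg}
\end{equation}
where $\Pi_1(t),\dots,\Pi_N(t)$ are mutually orthogonal projectors, measurable
in $t$ and independent of $\sigma$. We call Eq.~(\ref{Alg}) a \emph{forward
algorithm}. Its answer is an address, read out by the projectors $\Pi_j(T)$,
and $p_n$ is the average over $\sigma$ of
$\|\Pi_{\sigma(n)}(T)\psi_\sigma(T)\|^2$. In this setting we put $w_n=1/N$. The
system (\ref{LB}) with $v_n=N^{-1/2}$ is a forward algorithm, since this vector
does not depend on $\sigma$.

The result is expressed through
\begin{align}
\eta&=\frac1{2T},& k(\xi)&=\frac{\eta^2}{\xi^2+\eta^2},\nonumber\\
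u(x)&=\sum_nw_nk(x-E_n),& L_x(n)&=\frac{w_nk(x-E_n)}{u(x)}.\label{Lor}
\end{align}
Thus $L_x$ is the probability distribution over the levels given by a
Lorentzian of center $x$ and full width $1/T$. For a set $S$ of target levels we
write
\begin{equation}
R_S=\sup_{x\in\mathbb R}\ \sum_{n\in S}L_x(n),\label{R}
\end{equation}
and we denote by $P_S$ the supremum of $\sum_{n\in S}p_n$ over the protocols of
duration $T$. We shall prove that $R_S/17\le P_S\le131R_S$, as a consequence of
bounds that hold level by level. The sign $\asymp$ means equality up to constant
factors.

\section{Dynamics of a level-band system under arbitrary control}
\label{Control}

Let $z=x+i\eta$ and $\hat f(z)=\int_0^\infty e^{izt}f(t)dt$. The band feels the
controls only through $f=V\psi_0$. We switch the coupling off for $t>T$, which
freezes the populations. The second of Eqs.~(\ref{LB}) gives
$\hat\psi_n=v_n\hat f/(z-E_n)$, and Plancherel's identity yields
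\[
2\eta\int_0^\infty e^{-2\eta t}|\psi_n(t)|^2dt=\int L_x(n)\,d\nu(x),
\]
where $d\nu=|\hat f(x+i\eta)|^2u(x)\,dx/(\pi\eta)$. Summation over $n$ shows that
$\nu$ has mass at most one. The times $t>T$ alone contribute
$e^{-2\eta T}p_n=p_n/e$ to the left side. Hence every control satisfies
\begin{equation}
p_n\le e\int L_x(n)\,d\nu(x).\label{UpLB}
\end{equation}

We now construct a pulse that attains $L_x$ up to a constant. The idea is to
drive the band at a complex frequency \cite{Baranov} and to solve for the
controls afterward, as in photon shaping \cite{Vasilev}. For
$f(t)=ce^{-izt}$ the band component is
\begin{equation}
\psi(t)=c\,(e^{-izt}-e^{-iHt})(z-H)^{-1}v.\label{Pulse}
\end{equation}
Since $\|(z-H)^{-1}v\|^2=u(x)/\eta^2$, the choice
\[
c=\frac{\theta\eta}{(e^{\eta T}+1)\sqrt{u(x)}},\qquad0<\theta<1,
\]
ensures $\|\psi(t)\|\le\theta$ for $t\le T$. Put
\[
r(t)=\sqrt{1-\|\psi(t)\|^2},\qquad
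\gamma(t)=e^{ixt}\langle v,\psi(t)\rangle,
\]
and take the bounded real controls
\begin{equation}
V=\frac{ce^{\eta t}}{r},\qquad
E_0=x-\frac{V\,\mathrm{Re}\,\gamma}{r}.\label{Controls}
\end{equation}
Then $\psi_0=re^{-ixt}$ gives $V\psi_0=f$, as required. The first of
Eqs.~(\ref{LB}) reads $i\dot r+xr=E_0r+V\gamma$. Its real part is the definition
of $E_0$. Its imaginary part follows from
\[
\frac{d}{dt}\|\psi\|^2=2\,\mathrm{Im}\,\langle\psi,fv\rangle
=-2Vr\,\mathrm{Im}\,\gamma .
\]
Thus Eq.~(\ref{Pulse}) is realized exactly. As
$|e^{-izT}-e^{-iE_nT}|\ge e^{\eta T}-1$, we obtain
$p_n\ge\theta^2\tanh^2(\eta T/2)L_x(n)$. Now $\tanh^2(1/4)>1/17$, so for $\theta$
close to one
\begin{equation}
p_n\ge L_x(n)/17\quad\text{for all }n.\label{Low}
\end{equation}
Drawing $x$ at random gives the same fraction of any mixture.

\section{Response of an arbitrary algorithm to the shift of one level}
\label{Shift}

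For a general driver there is no single function $f$, and the argument above
does not apply. We replace it by a bound on the response of the whole computer
to a change of one energy.

We store the permutation in an auxiliary register and define
\begin{align*}
\Psi(t)&=\frac1{\sqrt{N!}}\sum_\sigma\psi_\sigma(t)\otimes|\sigma\rangle,\\
Q_n(t)&=\sum_\sigma\Pi_{\sigma(n)}(t)\otimes|\sigma\rangle\langle\sigma|.
\end{align*}
The $Q_n$ are mutually orthogonal projectors, and $i\dot\Psi=\mathcal H\Psi$ with
$\mathcal H(t)=\sum_nE_nQ_n(t)$. We continue the evolution beyond $T$ with
$Q_n(t)=Q_n(T)$, so that $\|Q_n\Psi(t)\|^2=p_n$ for $t\ge T$. For functions of
time we use the scalar product
\[
\langle\Phi,\Phi'\rangle_\eta=2\eta\int_0^\infty e^{-2\eta t}
\langle\Phi(t),\Phi'(t)\rangle\,dt,
\]
linear in the second argument. The averaged populations
$q_n=\|Q_n\Psi\|_\eta^2$ obey
\begin{equation}
\sum_nq_n\le1,\qquad p_n\le e\,q_n.\label{q}
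\end{equation}

Fix a level $b$ and move it to the position $\lambda$. The Hamiltonian becomes
$\mathcal H_{b,\lambda}=\mathcal H+(\lambda-E_b)Q_b$. Let $\chi=Q_b\Psi$, and let
$\Phi_{b,\lambda}$ solve
\begin{equation}
i\dot\Phi=\mathcal H_{b,\lambda}\Phi+\chi,\qquad\Phi(0)=0.\label{Phi}
\end{equation}
Substitution shows that the state evolved under $\mathcal H_{b,\lambda}$ from
$\Psi(0)$ is exactly
\begin{equation}
\Psi_{b,\lambda}=\Psi+(\lambda-E_b)\Phi_{b,\lambda}.\label{Diff}
\end{equation}

We allow $\lambda$ to be complex, with $y=\eta-\mathrm{Im}\,\lambda>0$, and drop
the indices of $\Phi$ for the moment. Equation (\ref{Phi}) gives
\begin{equation}
\frac{d}{dt}\|\Phi\|^2=2\,\mathrm{Im}\,\lambda\,\|Q_b\Phi\|^2
+2\,\mathrm{Im}\langle\Phi,\chi\rangle .\label{Balance}
\end{equation}
Since $\|\chi(t)\|\le1$, it follows that
$\|\Phi(t)\|\le t\exp[t\max(\mathrm{Im}\,\lambda,0)]$. Therefore $\|\Phi\|_\eta$ is
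finite. Moreover $\Phi(t)$ is entire in $\lambda$ by the Dyson series, so
$\langle\chi,\Phi\rangle_\eta$ is analytic for $y>0$, and
\[
h(\lambda)=\mathrm{Im}\langle\Phi,\chi\rangle_\eta
\]
is harmonic there. We multiply Eq.~(\ref{Balance}) by $\eta e^{-2\eta t}$ and
integrate by parts, with the result
\begin{equation}
h(\lambda)=\eta\|\Phi\|_\eta^2-\mathrm{Im}\,\lambda\,\|Q_b\Phi\|_\eta^2
\ge y\|Q_b\Phi\|_\eta^2 .\label{h}
\end{equation}
On the other hand $\chi=Q_b\chi$, and so
$h\le\sqrt{q_b}\,\|Q_b\Phi\|_\eta$. The two inequalities give
$\|Q_b\Phi\|_\eta\le\sqrt{q_b}/y$, and hence
\[
0\le h(\lambda)\le q_b/y .
\]

By the Herglotz representation \cite{Garnett}, a nonnegative harmonic function
in the half-plane $y>0$ has the form
\[
h(\lambda)=\kappa y+\int\frac{y\,d\rho_b(x)}{(\mathrm{Re}\,\lambda-x)^2+y^2},
\]
with $\kappa\ge0$ and a positive measure $\rho_b$. Letting $y\to\infty$ in
$yh\le q_b$ shows that $\kappa=0$ and $\rho_b(\mathbb R)\le q_b$. For real $\lambda$
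we have $y=\eta$, and Eq.~(\ref{h}) reduces to $h=\eta\|\Phi\|_\eta^2$. We arrive
at
\begin{equation}
\eta^2\|\Phi_{b,\lambda}\|_\eta^2=\int k(\lambda-x)\,d\rho_b(x),\quad
\rho_b(\mathbb R)\le q_b .\label{Aver}
\end{equation}

Equation (\ref{Aver}) says that the response, as a function of the new position
of the level, is a sum of Lorentzians whose \emph{total} weight is at most the
population of that level. It is the spectral averaging lemma of localization
theory \cite{KS,CH}, applied with time as an additional coordinate
\cite{Howland}. It plays the part of the kernel bound in Ref.~\cite{Allen}. The
direction of time enters only here. With time reversal, $Q_b$ in
$\mathcal H_{b,\lambda}$ would carry both signs, and the inequality in
Eq.~(\ref{h}) would be lost.

\section{Population distribution for an arbitrary driver}
\label{Any}

The spectrum is fixed, so we cannot average over the position of a level.
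Instead we move level $b$ onto another level $a$ and use the symmetry of the
resulting degenerate pair. Transpositions are a standard tool for scrambled
problems \cite{FGGN,Ambainis}. The new point is that the comparison depends on
$a$ only through the value $\lambda=E_a$ in Eq.~(\ref{Aver}).

For $a\ne b$, let $U$ be the unitary operator
$|\sigma\rangle\mapsto|\sigma\circ(ab)\rangle$. It leaves $\Psi(0)$ unchanged,
exchanges $Q_a$ and $Q_b$, and commutes with the other $Q_n$. Therefore it
commutes with
\[
\mathcal H_{b,E_a}=E_a(Q_a+Q_b)+\sum_{n\ne a,b}E_nQ_n .
\]
The state $\Psi'=\Psi_{b,E_a}$ is then invariant under $U$ at all times, and
$\|Q_a\Psi'\|_\eta=\|Q_b\Psi'\|_\eta$. With $\delta=\Psi'-\Psi$, the triangle
inequality and the orthogonality of $Q_a$ and $Q_b$ give
\begin{align*}
\sqrt{q_a}&\le\|Q_b\Psi'\|_\eta+\|Q_a\delta\|_\eta\\
&\le\sqrt{q_b}+\|Q_b\delta\|_\eta+\|Q_a\delta\|_\eta
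\le\sqrt{q_b}+\sqrt2\,\|\delta\|_\eta .
\end{align*}
Squaring and using Eq.~(\ref{Diff}), we find
\[
q_a\le2q_b+4(E_a-E_b)^2\|\Phi_{b,E_a}\|_\eta^2,
\]
which also holds trivially for $a=b$. We multiply by $k(E_a-E_b)$, note that
$\xi^2k(\xi)\le\eta^2$, and insert Eq.~(\ref{Aver}):
\begin{align*}
q_ak(E_a-E_b)\le{}&2q_bk(E_a-E_b)\\
&+4\int k(E_a-x)\,d\rho_b(x).
\end{align*}
The sum of the left side over $b$ is $q_aNu(E_a)$. On the right there appears
the measure $\rho=\sum_b(2q_b\delta_{E_b}+4\rho_b)$, where $\delta_E$ is the unit
mass at $E$. This measure does not depend on $a$, and its mass is at most $6$ by
Eqs.~(\ref{q}) and (\ref{Aver}). Thus
\begin{equation}
q_a\le\int\frac{w_ak(E_a-x)}{u(E_a)}\,d\rho(x),\qquad\rho(\mathbb R)\le6 .
\label{Key}
\end{equation}

The integrand differs from $L_x(a)$ only in the argument of $u$. One more
convolution corrects this. Take $\eta=1$ as the energy unit and put
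\[
I=\frac1\pi\int\frac{k(E_a-\xi)k(\xi-x)}{u(\xi)}\,d\xi .
\]
The Cauchy--Schwarz inequality gives $I\ge I_1^2/I_2$, with
\begin{align*}
I_1&=\frac1\pi\int k(E_a-\xi)\sqrt{k(\xi-x)}\,d\xi,\\
I_2&=\frac1\pi\int k(E_a-\xi)u(\xi)\,d\xi .
\end{align*}
Since $\sqrt{k(\xi-x)}=|\xi-x+i|^{-1}$, a residue calculation yields
\[
I_1\ge\left|\frac1\pi\int\frac{k(E_a-\xi)}{\xi-x+i}\,d\xi\right|
=\frac1{|E_a-x+2i|},
\]
so that $I_1^2\ge k(E_a-x)/4$. The convolution of two Lorentzians is
$\pi^{-1}(k*k)(\xi)=2/(\xi^2+4)\le2k(\xi)$, so that $I_2\le2u(E_a)$. Hence
$k(E_a-x)/u(E_a)\le8I$. In the original units this reads
\[
\frac{w_ak(E_a-x)}{u(E_a)}\le8\int L_\xi(a)\frac{k(\xi-x)}{\pi\eta}\,d\xi .
\]

The function $k/(\pi\eta)$ is a probability density. Its convolution with
$\rho/6$ has mass at most one, and we complete it to a probability measure
$\nu$. Equations (\ref{q}) and (\ref{Key}) now give, for every level $a$,
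\begin{equation}
p_a\le48e\int L_x(a)\,d\nu(x)\le131\int L_x(a)\,d\nu(x).\label{Main}
\end{equation}
This is our main result. It has the same form as Eq.~(\ref{UpLB}), although the
driver is now arbitrary, and by Eq.~(\ref{Low}) only its constant can be
improved.

\section{Unknown spoiler states. Self-tuning of the transition}
\label{Tune}

The controls (\ref{Controls}) depend on the entire band. We now show that one
complex number is enough, and that the device can measure it in a time of order
$T$. We assume only that $x$ is given, together with a bound
$\Gamma\ge\max_n|E_n-x|$.

The number in question is
\[
m(z)=\sum_n\frac{w_n}{E_n-z},\qquad\mathrm{Im}\,m(z)=\frac{u(x)}\eta .
\]
Its real part determines the Stark shift and its imaginary part the decay rate.
Given a guess $\tilde m$ in the upper half-plane, we switch on abruptly the
constant controls
\begin{equation}
V^2=\frac{\eta}{\mathrm{Im}\,\tilde m},\qquad
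E_0=x+V^2\,\mathrm{Re}\,\tilde m,\label{Quench}
\end{equation}
and stop at a random time $t$ with the density $\eta e^{-\eta t}$. A bar will
denote the average over $t$. The transform of Eqs.~(\ref{LB}) is
\[
\hat\psi_0=\frac{i}{z-E_0+V^2m}=\frac{i}{V^2(m-\tilde m^*)},\quad
\hat\psi_n=\frac{Vv_n\hat\psi_0}{z-E_n}.
\]
In terms of the mismatch $\zeta=(m-\tilde m)/(m-\tilde m^*)$, which lies in the
unit disk, we obtain
\begin{equation}
\overline{e^{ixt}\psi_0(t)}=\eta\hat\psi_0=\frac{1-\zeta}2 .\label{Ramsey}
\end{equation}
The identity $1-|\zeta|^2=4\,\mathrm{Im}\,m\,\mathrm{Im}\,\tilde m/|m-\tilde m^*|^2$
and the Cauchy--Schwarz inequality give
\begin{equation}
\overline{|\psi_n(t)|^2}\ge|\eta\hat\psi_n|^2=\frac{1-|\zeta|^2}4L_x(n).
\label{Matched}
\end{equation}
It is therefore enough to have $|\zeta|\le1/2$.

Equation (\ref{Ramsey}) makes $\zeta$ measurable. Add an uncoupled reference
level $|\mathrm{ref}\rangle$ of energy $x$, and start from
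$(|0\rangle+|\mathrm{ref}\rangle)/\sqrt2$. The two transverse Pauli operators of
this pair have outcomes in $\{0,\pm1\}$. With a suitable choice of signs, their
means are the real and imaginary parts of $(1-\zeta)/2$. By Hoeffding's
inequality, $\ell$ runs for each of them give an estimate $\zeta'$ with
$|\zeta'-\zeta|\le1/8$, except with probability at most $4e^{-\ell/1024}$.

We approach $z$ through the points $z_j=x+i\eta_j$, where $\eta_j=2^j\eta$ and
$j=J,\dots,0$. Here $J\ge0$ is the least integer with $\eta_J\ge\Gamma$. Such a
sequence of scales is familiar from phase estimation \cite{Kitaev,Higgins}.
Errors are measured by the pseudohyperbolic distance
$d(m,m')=|m-m'|/|m-m'^*|$, so that $|\zeta|=d(m,\tilde m)$. We use three of its
standard properties \cite{Garnett}. In the disk variable it equals
$|\zeta-\zeta'|/|1-\zeta^*\zeta'|$. Two steps of lengths $d_1$ and $d_2$ cover at
most $(d_1+d_2)/(1+d_1d_2)$. Analytic maps of the upper half-plane into itself,
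such as $m(z)$, do not increase it.

The first guess is $\tilde m=i/\eta_J$. For each level,
\[
d\Big(\frac1{E_n-z_J},\frac i{\eta_J}\Big)
=\frac{|E_n-x|}{|2\eta_J+i(E_n-x)|}\le\frac12 .
\]
Balls of $d$ are Euclidean disks, and $m(z_J)$ is a convex combination of these
points. Hence $d(m(z_J),\tilde m)\le1/2$.

Suppose that $d(m(z_j),\tilde m)\le1/2$ at a stage $j\ge1$. We apply
Eq.~(\ref{Quench}) with $\eta_j$ in place of $\eta$, and measure $\zeta'$ with
$\ell_j=\lceil1024\ln2^{j+4}\rceil$ runs per operator. The new guess is
$(\tilde m-\zeta'\tilde m^*)/(1-\zeta')$, which is the point with disk coordinate
$\zeta'$. If $|\zeta'|\ge1$ we keep the old guess. Except with probability at
most $2^{-j-2}$, the new guess lies within
\[
\frac{1/8}{1-(1/2)(5/8)}=\frac2{11}
\]
of $m(z_j)$. Also $d(m(z_j),m(z_{j-1}))\le d(z_j,z_{j-1})=1/3$. The new guess is
thus within $17/35<1/2$ of $m(z_{j-1})$, and the induction continues.

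With probability at least $3/4$ the final guess has $|\zeta|\le1/2$ at $z_0=z$.
One last run and Eq.~(\ref{Matched}) give
\begin{equation}
p_n\ge\tfrac9{64}L_x(n)\ge\tfrac18L_x(n).\label{Blind}
\end{equation}
The procedure uses $O(1+J^2)$ runs, and its mean total duration is
\[
\frac1\eta+\sum_{j=1}^J\frac{2\ell_j}{2^j\eta}=O(T),
\]
with a constant independent of $\Gamma$, $N$ and the spectrum.

\section{Population of the edge in the presence of numerous spoilers}
\label{Edge}

We first recover the uncertainty principle, now for every forward algorithm.
Equations (\ref{q}) and (\ref{Key}) give $p_a\le6e/[Nu(E_a)]$. If at least
$g\eta$ levels lie within $\eta$ of $E_a$, then $Nu(E_a)\ge g\eta/2$ and
$p_a\le66\,T/g$. A set of such levels that holds half of the population
therefore has at least $g/(132\,T)$ members. So the estimate of Ref.~\cite{MFA}
is a universal lower bound. It remains to see when it is attained.

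Consider a narrow target. From $k(\xi+\xi')\ge k(\xi)k(\xi')/2$ we get
$u(x)\ge k(x-E_n)u(E_n)/2$. From $k(\xi+\xi')\ge k(\xi)/3$ for $|\xi'|\le\eta$ we
get $u(E_n)\ge u(x_0)/3$ when $|E_n-x_0|\le\eta$. Together these give, for all $x$,
\begin{equation}
L_x(n)\le\frac{2w_n}{u(E_n)}\le12L_{x_0}(n).\label{Narrow}
\end{equation}
If the target lies within $\eta$ of a known point $x_0$, the choice $x=x_0$ is
thus optimal up to a constant. In particular, let a ground level at zero have
the total weight $W$, and let $B=\sum_{n\notin S}w_n/E_n^2$. For $\eta$ below the
gap,
\begin{equation}
P_S\asymp W/u(0)\asymp\min\{1,\,T^2W/B\}.\label{Gapped}
\end{equation}
The time scale $\sqrt{B/W}$ is known from rank-one drivers \cite{CNR,Braida}.
Equation (\ref{Main}) shows that no other driver shortens it.

Now consider a quasicontinuum. Let all $E_n\ge0$, let $S$ be the strip
$[0,\Delta]$, and let $T\ge1/\Delta$. We keep the notation $W=\sum_{n\in S}w_n$
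and $B$, and define the spoiler number
\begin{equation}
\Xi=\frac{\Delta^2B}W
=\frac{\sum_{E_n>\Delta}w_n(\Delta/E_n)^2}{\sum_{E_n\le\Delta}w_n}.\label{Xi}
\end{equation}
We assume that the strip looks continuous at the resolution $\eta$. Precisely,
for some $K\ge1$, every interval of length $\eta$ carries a target weight of at
most $KW\eta/\Delta$, and $[0,\Delta/2]$ carries at least $W/K$. Nothing is
assumed about the levels above the strip.

Let $X(x)$ and $Y(x)$ be the sums of $w_n/|E_n-z|^2$ inside and outside $S$, so
that $R_S=\sup_xX/(X+Y)$, and put $\tau=\Delta T/\Xi$. Dividing the axis into
intervals of length $\eta$ starting from $x$, we have
\[
X\le\frac{2KW}{\Delta\eta}\sum_{j\ge0}\frac1{1+j^2}\le10K\tau B .
\]
For $|x|\le2\Delta$ and $E_n>\Delta$ we have $|E_n-z|^2\le10E_n^2$. Then
$Y\ge B/10$ and $X/Y\le100K\tau$. For $|x|>2\Delta$ we have $X\le4W/x^2$, while
$|E_n-z|\le2E_n|x|/\Delta$ outside $S$. Then $Y\ge\Delta^2B/(4x^2)$ and
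$X/Y\le16/\Xi\le16\tau$.

For the opposite bound, draw $x$ uniformly from $[0,\Delta/2]$. Each level in
this interval is within $\eta$ of $x$ with probability at least $2\eta/\Delta$.
The mean of $X$ is therefore at least $W/(K\Delta\eta)=2\tau B/K$. Since
$Y\le4B$ for these $x$, the mean of $X/(X+Y)$ is at least
$\tau/[K(5K\tau+2)]$. With constants that depend only on $K$, we conclude that
\begin{equation}
P_S\asymp R_S\asymp\min\{1,\ \Delta T/\Xi\}.\label{EdgeLaw}
\end{equation}
Because a random $x$ suffices, the procedure of Sec.~\ref{Tune} attains this
value without knowing any individual level.

The uncertainty time $1/\Delta$ thus suffices only if $\Xi=O(1)$. Otherwise the
time is $\Xi/\Delta$, as long as the strip still looks continuous at that time.
For a strip of $g\Delta$ levels, the product considered in Ref.~\cite{MFA} is
then $g\Xi$ rather than $g$. Their uniform band has $\Xi\simeq1$. For a weight
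density proportional to $E^{\alpha-1}$ on $[0,1]$, with fixed $\alpha\ge1$ and
small $\Delta$, Eq.~(\ref{Xi}) gives
\[
\Xi\asymp\begin{cases}1,&\alpha<2,\\ \ln(1/\Delta),&\alpha=2,\\
\Delta^{2-\alpha},&\alpha>2.\end{cases}
\]
So the uncertainty limit cannot be reached once the density vanishes linearly
or faster at the edge.

\section{An example with three regimes}
\label{Example}

Take equal weights and $M\le N/2$ target levels $E_n=(n-1)\Delta/M$, with
$0<\Delta\le1$. The other $N-M$ levels lie anywhere in $[2,4]$, and $T\ge1$. In
this section $X$ and $Y$ denote the sums of $k(x-E_n)$ over the target levels
and over the others.

The number of targets in one resolution interval is of the order of
$M_\eta=\min\{M,1+M\eta/\Delta\}$. Counting the levels in $[0,\eta]$ gives
$X(0)\ge M_\eta/4$, and comparison with an integral gives $X(x)\le\pi M_\eta$ for
all $x$. We also have $Y(0)\le N\eta^2/4$, and $Y(x)\ge N\eta^2/51$ for
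$-1\le x\le2$. For the remaining $x$, no level is more than five times as far
from $x$ as any target, so $X/Y\le50M/N\le50M_\eta/(N\eta^2)$. It follows that
$R_S\asymp\min\{1,M_\eta/(N\eta^2)\}$, that is,
\begin{equation}
P_S\asymp\min\Big\{1,\ \frac{MT^2}N,\ \frac{T^2}N+\frac{MT}{N\Delta}\Big\}.
\label{Three}
\end{equation}
The time needed for a success probability of order one is
\begin{equation}
T_*\asymp\begin{cases}
\sqrt{N/M},&\Delta\le\sqrt{M/N},\\
N\Delta/M,&\sqrt{M/N}\le\Delta\le M/\sqrt N,\\
\sqrt N,&\Delta\ge M/\sqrt N .
\end{cases}\label{Tstar}
\end{equation}

In the first regime the targets act as one degenerate level and the Grover time
applies. This is the range of spreads for which Grover-like transfer was found
in Ref.~\cite{Smelyanskiy}, and in our setting no driver extends it. In the
second regime the growth is linear in time, as in the golden rule. In the third
the levels are resolved, and the best strategy is to aim at just one of them.

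For $\Delta=1$ and $M\le\sqrt N$, having $M$ solutions is no better than having
one. For $\Delta=1$ and $M\ge\sqrt N$, the time $N/M$ is that of classical
sampling. With both signs of time, phase estimation and amplitude amplification
\cite{BHMT} solve the same problem in the time $O(\sqrt{N/M}\,\log N)$.

\section{Summary of the results}

Let $L_x$ be the normalized Lorentzian (\ref{Lor}) of full width $1/T$. We have
proved the following statements for every finite spectrum and every $T>0$.

(i) For every forward algorithm of duration $T$ there is a probability measure
$\nu$ such that $p_n\le131\int L_x(n)\,d\nu(x)$ for all $n$. For the level-band
system (\ref{LB}) this holds with arbitrary weights and with $e$ in place of
$131$.

(ii) For every $\nu$, a random choice among the pulses (\ref{Controls}) of
duration $T$ gives $p_n\ge\frac1{17}\int L_x(n)\,d\nu(x)$ for all $n$.

(iii) Consequently, for every set $S$ of levels,
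\begin{equation}
R_S/17\le P_S\le131\,R_S .\label{Final}
\end{equation}

(iv) Given only $x$ and a bound on the bandwidth, a sequence of abrupt
switch-ons with one reference level gives $p_n\ge L_x(n)/8$ for all $n$, in a
mean total time $O(T)$.

\section{Discussion of the results in the context of quantum computations}

Statement (iii) means that the scheme of Ref.~\cite{MFA}, with suitable
controls, is optimal for each scrambled spectrum separately. A transverse field,
an alternating protocol with positive cost angles, or a quantum computer with
forward access to the cost evolution can gain at most a constant factor in
success probability. This confirms Hen's expectation \cite{Hen} up to constants,
for a symmetric driver with one additional level. Our bounds do not forbid
profiles with thinner tails than a Lorentzian. They limit the population that
reaches the target.

The bound also covers state preparation from a guiding state. If the weights
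$w_n$ are rational, we may replace each level by a proportional number of
degenerate copies. The uniform vector then has exactly these spectral weights.
Hence Eq.~(\ref{Final}) applies to any forward algorithm that must work for all
pairs $(H,v)$ with the given weights, even if it may freely prepare and
unprepare $v$. In the forward setting this replaces the worst-case dependence on
gap and overlap \cite{LinTong,JSWW} by a formula for each spectrum.

A query to the oracle $e^{-iH}$ costs unit time, so the lower bounds in
Eq.~(\ref{Tstar}) hold for discrete queries as well. A known phase shared by all
marked items preserves the Grover speedup \cite{Hoyer}, and unknown phases
destroy it \cite{Allen}. Equation (\ref{Tstar}) shows that phases which are
known but different also destroy it. For $M\ge\Delta\sqrt N$ the cost
$\Omega(N\Delta/M)$ requires no uncertainty about the spectrum. For $M=O(1)$ the
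bound of Ref.~\cite{Allen} exploits that uncertainty and can exceed $\sqrt N$,
so neither result contains the other.

The resonance shift discussed in Refs.~\cite{Villanueva,Braida,Plyashechnik} is
hard to compute, and retuning from measured output energies was proposed in
Refs.~\cite{MFA,Plyashechnik}. Statement (iv) bounds the price of the
corresponding tuning in our scheme by a constant factor, for every band. The
procedure uses measurements and is not adiabatic.

The result has limits. The constants are not sharp, and we have not determined
the time needed for an error close to zero. For general drivers the bound
concerns scrambled spectra, accessed only through their evolution. It does not
exclude algorithms that use the structure of a particular Hamiltonian, or that
reverse its sign by spin echo. Finally, we count only the time of the cost
evolution, and not the effort of producing the coupling.

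\section{Conclusion}

Forward evolution for a time $T$ can produce, up to constant factors, exactly
the mixtures of normalized Lorentzians of width $1/T$ and the distributions
below them. The best success probability of an approximate algorithm is
therefore the largest share of one such Lorentzian that falls on the target. A
single isolated level attains this share and can tune itself to the band. The
uncertainty principle accounts for the center of the Lorentzian, while the
spoilers populate its wings. At a quasicontinuum edge with $\Xi\gg1$ they
lengthen the transition by the factor $\Xi$, and no choice of driver avoids this
delay.

\end{document}
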